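\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Spanning hypertrees and the triangle inequality]
{Spanning hypertrees, vertex tours and the triangle inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cori and Hetyei proved that the spanning hypertrees of a hypermap
correspond to the ways of contracting it to a single vertex, and they
characterized the resulting vertex tours by two genus conditions.
Their proof passes through the dual hypermap and a theorem of Mach\`\i.

We give a direct proof, in arbitrary genus, that uses only the effect
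of a transposition on the number of cycles of a permutation.
Mach\`\i's theorem comes out as a special case of the same computation.
We also obtain short proofs of the results of Cori and Hetyei on
deletion-contraction processes, on the recursive enumeration of
spanning hypertrees, and on meanders and semimeanders.
\end{abstract}

\maketitle

\section*{Introduction}

A {\em hypermap} encodes a hypergraph drawn on an oriented surface by
two permutations, $\sigma$ for the vertices and $\alpha$ for the
hyperedges. Its {\em spanning hypertrees} were studied by
Cori~\cite{Cori-hrec} and by Cori and Penaud~\cite{Cori-Penaud} in the
planar case, and Mach\`\i~\cite{Machi} extended their work to higher
genus. Cori and Hetyei~\cite{CH} connected these objects to Bernardi's
tour of a spanning tree~\cite{Bernardi}, to deletions and contractions,
and to meanders. The first of their main results states that a hypermap
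can be contracted to a single vertex along its spanning hypertrees and
in no other way, and it comes with a characterization of the vertices
so obtained. Our purpose is to give a simpler proof of this theorem.
The paper contains the following:
\begin{itemize}
\item Theorem~\ref{thm:main} and Corollary~\ref{cor:maps}, which are
  Theorem~3.12, Proposition~3.13 and Corollary~3.14 of~\cite{CH}. This
  is the main result, and its proof is complete at the end of
  Section~\ref{sec:tours}.
\item Proposition~\ref{prop:tours}, the identity behind the genus
  conditions. It contains Mach\`\i's theorem.
\item Theorem~\ref{thm:process} and Corollary~\ref{cor:process}, which
  describe all deletion-contraction processes and yield Theorems~4.7
  and~4.9 of~\cite{CH}.
\item Theorem~\ref{thm:rec}, which is the recurrence in Theorem~5.4
  of~\cite{CH}.
\item Theorem~\ref{thm:meanders}, which is Theorems~6.2 and~6.4
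  of~\cite{CH}, on semimeanders and meanders.
\end{itemize}
All numbers of statements in~\cite{CH} refer to its arXiv version.

The proof of the main theorem in~\cite{CH} has several stages. Spanning
unicellular hypermaps of maximal genus are first produced by deletions,
using the lattice of noncrossing partitions and an argument implicit
in~\cite{Machi}. This is applied to the dual hypermap, the deletions are
converted into contractions, and a duality theorem brings the result
back. The genus conditions are then imported from Mach\`\i's theorem.
None of these stages is needed here. We observe instead that each
condition in the theorem says that the same two triangle inequalities,
for the length of a permutation as a product of transpositions, are
equalities.

The tools are not new. The description of noncrossing partitions by
equality in the triangle inequality is due to Biane~\cite{Biane}.
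Hall~\cite{Hall} interprets the defect in this inequality as twice a
genus, and Hall and Savitt~\cite{Savitt} describe meanders in terms of
the same distance. Our Lemma~\ref{lem:refine} is, apart from a redundant
condition, Proposition~1.2 of~\cite{CH}, and we prove it below. The
computation closest to ours is in the proof of~\cite[Theorem~1.5]{CH},
where two genera are added for a permutation already known to be a
refinement. The point of Proposition~\ref{prop:tours} is that such a
sum, taken for an arbitrary circular permutation, {\em detects}
refinements. This is what replaces the appeal to~\cite{Machi}, a paper
for which we rely on the account given in~\cite{CH}.

Section~\ref{sec:prelim} collects the definitions and the basic
properties of the length. The main theorem is proved in
Section~\ref{sec:tours}. The remaining three sections apply the same
method to deletion-contraction processes, to the recurrence, and to
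meanders.

\section{Preliminaries}
\label{sec:prelim}

\subsection{The length of a permutation}

Our permutations act on a set of $n$ points and are composed as
functions. We write $z(\pi)$ for the number of cycles of $\pi$, fixed
points included, and call $\ell(\pi)=n-z(\pi)$ the {\em length} of
$\pi$. Thus $\pi$ is {\em circular}, that is, has a single cycle,
exactly when $\ell(\pi)=n-1$. Clearly $\ell(\pi^{-1})=\ell(\pi)$, and
$\ell(\pi\rho)=\ell(\rho\pi)$ because $\pi\rho$ and $\rho\pi$ are
conjugate.

A transposition $\tau=(i,j)$ {\em disconnects} $\pi$ if $i$ and $j$ lie
on one cycle of $\pi$, and {\em connects} $\pi$ otherwise. For possibly
empty lists of points $A$ and $B$ we have
\begin{equation}
\label{eq:serret}
(i,j)\cdot(i,A,j,B)=(i,A)(j,B).
\end{equation}
This gives {\em Serret's lemma}: multiplying $\pi$ by $\tau$, on either
side, splits a cycle and lowers $\ell$ by one if $\tau$ disconnects
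$\pi$, and it merges the cycles of $i$ and $j$ and raises $\ell$ by one
if $\tau$ connects $\pi$. Hence $\ell(\pi)$ is the least number of
transpositions with product $\pi$, and we have the {\em triangle
inequality} $\ell(\pi\rho)\leq\ell(\pi)+\ell(\rho)$. In particular,
$$
\Delta(\theta,\alpha):=\ell(\theta)+\ell(\theta^{-1}\alpha)-\ell(\alpha)
\geq 0
$$
for all $\theta$ and $\alpha$. A product of $\ell(\pi)$ transpositions
that equals $\pi$ is a {\em shortest factorization} of $\pi$. Each of
its factors merges two cycles of the product of the earlier ones. The
factors, viewed as edges, therefore form a spanning tree on each cycle
of $\pi$.

\subsection{Hypermaps and hypertrees}

We use the terminology of~\cite{CH}. A {\em hypermap} is a pair
$(\sigma,\alpha)$ of permutations that together act transitively. Its
{\em vertices}, {\em hyperedges} and {\em faces} are the cycles of
$\sigma$, $\alpha$ and $\alpha^{-1}\sigma$, respectively. It is a
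{\em map} if no hyperedge has more than two points, a
{\em hypermonopole} if it has one vertex, and {\em unicellular} if it
has one face. The usual definition of the {\em genus}~\cite{Jacques},
written in terms of lengths, is
\begin{equation}
\label{eq:genus}
2g(\sigma,\alpha)=\ell(\sigma)+\ell(\alpha)+\ell(\alpha^{-1}\sigma)-2(n-1).
\end{equation}
A {\em hypertree} is a unicellular hypermap of genus zero. Note that a
pair is automatically transitive if one of $\sigma$, $\alpha$ and
$\alpha^{-1}\sigma$ is circular. For circular $\zeta$,
formula~\eqref{eq:genus} reads
\begin{equation}
\label{eq:circular}
2g(\pi,\zeta)=\ell(\pi)+\ell(\pi^{-1}\zeta)-(n-1)=\Delta(\pi,\zeta).
\end{equation}

A permutation $\theta$ {\em refines} $\alpha$ if it maps the point set
of each cycle $\alpha_i$ of $\alpha$ to itself, and its restriction
$\theta_i$ to this set satisfies $g(\theta_i,\alpha_i)=0$. A hypermap
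$(\sigma,\theta)$ {\em spans} $(\sigma,\alpha)$ if $\theta$ refines
$\alpha$.

\begin{lemma}
\label{lem:refine}
The permutation $\theta$ refines $\alpha$ if and only if
$\Delta(\theta,\alpha)=0$.
\end{lemma}
\begin{proof}
If $\theta$ preserves the point set of each cycle of $\alpha$, then
by~\eqref{eq:circular} $\Delta(\theta,\alpha)$ is the sum of the
nonnegative numbers $\Delta(\theta_i,\alpha_i)=2g(\theta_i,\alpha_i)$,
and the equivalence follows. It remains to see that
$\Delta(\theta,\alpha)=0$ forces $\theta$ to preserve these sets. In
this case a shortest factorization of $\theta$, followed by one of
$\theta^{-1}\alpha$, is a shortest factorization of $\alpha$. Each
factor of $\theta$ thus exchanges two points of one cycle of $\alpha$.
\end{proof}

\subsection{Hyperdeletions and hypercontractions}
\label{sec:operations}

Let $\tau$ be a transposition disconnecting $\alpha$. The
{\em hyperdeletion} of $\tau$ turns $(\sigma,\alpha)$ into
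$(\sigma,\alpha\tau)$, and the {\em hypercontraction} of $\tau$ turns it
into $(\tau\sigma,\tau\alpha)$. The hypercontraction is
{\em topological} if $\tau$ connects $\sigma$.

In~\cite{CH} both operations are required to produce a hypermap. Since
$\tau$ preserves the orbits of the group generated by $\sigma$ and
$\alpha$, neither operation can merge orbits. So in a sequence of
operations that ends with a single vertex, the requirement holds at
every step and needs no checking.

\section{Tours and hypercontractions}
\label{sec:tours}

In this section $(\sigma,\alpha)$ is a hypermap of genus $g$, and
$\varphi=\alpha^{-1}\sigma$ is the permutation of its faces.

\begin{proposition}
\label{prop:tours}
If $\zeta=\theta^{-1}\sigma$ is circular, then
$g(\sigma,\theta)=g(\sigma,\zeta)$ and
\begin{equation}
\label{eq:key}
g(\sigma,\zeta)+g(\varphi,\zeta)=g+\tfrac12\Delta(\theta,\alpha).
\end{equation}
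Hence, for every $h$, the map $\theta\mapsto\theta^{-1}\sigma$ is a
bijection from the spanning unicellular hypermaps $(\sigma,\theta)$ of
genus $h$ onto the circular permutations $\zeta$ satisfying
$g(\sigma,\zeta)=h$ and $g(\varphi,\zeta)=g-h$.
\end{proposition}
\begin{proof}
We have $\sigma\zeta^{-1}=\theta$ and
$\zeta\varphi^{-1}=\theta^{-1}\alpha$. So~\eqref{eq:genus} gives
\begin{align}
2g(\sigma,\theta)=2g(\sigma,\zeta)
  &=\ell(\sigma)+\ell(\theta)-(n-1),\label{eq:unicellular}\\
2g(\varphi,\zeta)
  &=\ell(\varphi)+\ell(\theta^{-1}\alpha)-(n-1),\notag\\
2g&=\ell(\sigma)+\ell(\varphi)+\ell(\alpha)-2(n-1).\notag
\end{align}
The sum of the first two lines minus the third is twice
\eqref{eq:key}. The map $\theta\mapsto\theta^{-1}\sigma$ is a bijection
on the set of all permutations, so the last statement follows from
Lemma~\ref{lem:refine}.
\end{proof}

\begin{theorem}[Cori and Hetyei]
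\label{thm:main}
For any permutation $\gamma$ the following are equivalent.
\begin{itemize}
\item[(a)] $(\sigma,\gamma^{-1})$ is a spanning hypertree of
  $(\sigma,\alpha)$.
\item[(b)] $(\gamma\sigma,\gamma\alpha)$ is a hypermonopole that arises
  from $(\sigma,\alpha)$ by a sequence of topological
  hypercontractions.
\item[(c)] $\eta=\gamma\sigma$ is circular, $g(\sigma,\eta)=0$ and
  $g(\varphi,\eta)=g$.
\end{itemize}
If they hold, then every shortest factorization of $\gamma$, read from
the right, is a sequence as in {\rm (b)}.
\end{theorem}
\begin{proof}
The equivalence of (a) and (c) is the case $h=0$ of
Proposition~\ref{prop:tours}. Both (a) and (b) require $\gamma\sigma$ to
be circular, so we assume this and set
$$
k=z(\sigma)-1=\ell(\gamma\sigma)-\ell(\sigma).
$$
By~\eqref{eq:unicellular} and Lemma~\ref{lem:refine}, condition (a) is
then equivalent to
\begin{equation}
\label{eq:two}
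\ell(\gamma)=k\quad\text{and}\quad\ell(\gamma\alpha)=\ell(\alpha)-k.
\end{equation}

Assume (b). Each hypercontraction raises the length of the vertex
permutation by one, so there are $k$ of them. Each lowers the length of
the hyperedge permutation by one, so
$\ell(\gamma\alpha)=\ell(\alpha)-k$. Moreover,
$k\geq\ell(\gamma)\geq\ell(\gamma\sigma)-\ell(\sigma)=k$. This
proves~\eqref{eq:two}.

Assume~\eqref{eq:two}, and let $\gamma=\gamma_k\cdots\gamma_1$ be a
shortest factorization. Multiply $\sigma$ and $\alpha$ on the left by
$\gamma_1,\ldots,\gamma_k$ in turn. In these $k$ steps the first length
rises by $k$ and the second falls by $k$, while a single step changes
each by only one. So every step connects the current vertex permutation
and disconnects the current hyperedge permutation. This proves (b).
\end{proof}

The permutation $\eta$ is the {\em vertex tour} of the spanning
hypertree. For maps the theorem takes the following form.

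\begin{corollary}
\label{cor:maps}
Let $(\sigma,\alpha)$ be a map. To a spanning tree of its underlying
graph associate $\eta=\gamma\sigma$, where $\gamma$ is the product of
the edges of the tree. This is a bijection onto the circular
permutations $\eta$ with $g(\sigma,\eta)=0$ and $g(\varphi,\eta)=g$.
\end{corollary}
\begin{proof}
A topological hypercontraction of a map uses up an edge joining two
different vertices and merges these vertices. The sequences in (b) are
therefore the orderings of the edge sets of the spanning trees.
\end{proof}

In particular Bernardi's motion function~\cite{Bernardi}, which is the
conjugate $\sigma\gamma$ of $\eta$, is circular.

\begin{remark}
The case $h=g$ of Proposition~\ref{prop:tours}
is~\cite[Corollary~2.2]{CH}. Let us apply this case to the hyperdual
$(\sigma^{-1},\sigma^{-1}\alpha)$, whose genus is $g$ and whose face
permutation is $\alpha^{-1}$, and then invert the tours. We find that
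$\theta\mapsto\sigma\theta$ is a bijection from the spanning unicellular
hypermaps of genus $g$ of the hyperdual onto the circular permutations
$\zeta$ with $g(\sigma,\zeta)=g$ and $g(\alpha,\zeta)=0$. This is
Mach\`\i's theorem, in the form stated in~\cite[Theorem~2.1]{CH}.
\end{remark}

\begin{example}
The hypermap with $\sigma=(1,4,7)(2,5,8)(3,6,9)$ and
$\alpha=(1,2,3)(4,5,6)(7,8,9)$, taken from~\cite{CH}, has
$\ell(\sigma)=\ell(\alpha)=\ell(\varphi)=6$. Hence $g=1$ and $k=2$. For
$\gamma=(1,2)(5,6)$ the permutation $\eta=(1,4,7,2,6,9,3,5,8)$ is
circular, and $\gamma\alpha=(2,3)(4,6)(7,8,9)$ has length $4$.
Thus~\eqref{eq:two} holds, and indeed $2g(\sigma,\eta)=6+2-8=0$ and
$2g(\varphi,\eta)=6+4-8=2$.
\end{example}

\section{Chords and deletion-contraction processes}
\label{sec:processes}

We call a transposition disconnecting $\pi$ a {\em chord} of $\pi$. Two
chords {\em cross} if their points are four distinct points that
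alternate along one cycle of $\pi$. The {\em local order} at a point $u$
ranks the chords $(u,v)$ by the position of $v$ in the sequence
$\pi^{-1}(u),\pi^{-2}(u),\ldots$

\begin{definition}
A list of distinct, pairwise noncrossing chords of $\pi$ is
{\em $\pi$-ordered} if, at each point $u$, the chords containing $u$
appear in their local order. A {\em noncrossing forest of $\pi$} is a
set of pairwise noncrossing chords forming a spanning tree on each cycle
of $\pi$.
\end{definition}

The next lemma is a version of a result of Goulden and
Yong~\cite[Theorem~2.2]{Goulden-Yong}. We include a short proof.

\begin{lemma}
\label{lem:chords}
Transpositions $\tau_1,\ldots,\tau_r$ satisfy
$\ell(\tau_r\cdots\tau_1\pi)=\ell(\pi)-r$ if and only if they form a
$\pi$-ordered list.
\end{lemma}
\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Both conditions
require $\tau_1=(i,j)$ to be a chord of some cycle $(i,A,j,B)$ of $\pi$.
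In $\pi'=\tau_1\pi$ this cycle is replaced by $(i,A)(j,B)$. The local
order at $i$ runs through $B$, then $j$, then $A$, and the one at $j$
runs through $A$, then $i$, then $B$. So a two-term list $\tau_1,\tau$
is $\pi$-ordered exactly when $\tau$ is a chord of $\pi'$.

The two new cycles inherit their cyclic orders from $\pi$, and a chord
of one neither crosses nor touches a chord of the other. Hence a list of
chords of $\pi'$ is $\pi$-ordered exactly when it is $\pi'$-ordered.
Thus $\tau_1,\ldots,\tau_r$ is $\pi$-ordered if and only if
$\tau_2,\ldots,\tau_r$ is $\pi'$-ordered, and we may apply the induction
hypothesis to $\pi'$.
\end{proof}

\begin{corollary}
\label{cor:forests}
The shortest factorizations of $\pi$ are the $\pi$-ordered lists with
$\ell(\pi)$ terms. Their sets of factors are exactly the noncrossing
forests of $\pi$.
\end{corollary}
\begin{proof}
The first statement is the case $r=\ell(\pi)$ of the lemma. It shows
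that the factors, which form a spanning tree on each cycle, do not
cross. Conversely, a noncrossing forest has $\ell(\pi)$ edges, and the
edges of any forest can be listed so as to respect prescribed orders at
its points: remove an edge ending in a leaf, list the others by
induction, and reinsert the edge as its other endpoint requires.
\end{proof}

A {\em deletion-contraction process} for a hypermap $(\sigma,\alpha)$ is
a sequence of hyperdeletions and topological hypercontractions at the
end of which there is a single vertex and the hyperedge permutation is
the identity. We regard a set $G$ of transpositions also as a graph on
the cycles of $\sigma$. If $G$ consists of chords of $\alpha$, a
spanning tree $T$ of this graph is {\em allowable} when, in each local
order, the edges of $T$ precede the other edges of $G$.

\begin{theorem}
\label{thm:process}
Consider hypercontracting $\gamma_1,\ldots,\gamma_k$ in this order and
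hyperdeleting $\delta_1,\ldots,\delta_m$ in this order, the two
sequences being interleaved in any way. This is a deletion-contraction
process if and only if
\begin{enumerate}
\item $\gamma_1,\ldots,\gamma_k$ form a spanning tree on the cycles of
  $\sigma$, and
\item $\gamma_1\cdots\gamma_k\delta_m\cdots\delta_1$ is a shortest
  factorization of $\alpha$.
\end{enumerate}
\end{theorem}
\begin{proof}
Condition (1) says that each $\gamma_a$ merges two current vertices and
that a single vertex remains. Condition (2) says that
$\gamma_k\cdots\gamma_1\alpha\delta_1\cdots\delta_m$ is the identity and
that $k+m=\ell(\alpha)$. Equivalently, the hyperedge permutation ends at
the identity and is disconnected by every step.
\end{proof}

\begin{corollary}
\label{cor:process}
For a set $G$ of transpositions the following are equivalent.
\begin{itemize}
\item[(a)] $G$ is the set of transpositions used by some
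  deletion-contraction process.
\item[(b)] $G$ is a noncrossing forest of $\alpha$ and has an allowable
  spanning tree.
\item[(c)] For some spanning hypertree $(\sigma,\theta)$, the set $G$ is
  the union of a noncrossing forest of $\theta$ and a noncrossing forest
  of $\theta^{-1}\alpha$.
\end{itemize}
The processes using such a set $G$ are the ways of deleting or
contracting each element of $G$ once so that the contracted edges form
an allowable spanning tree and, at each point, the contractions are
performed in the local order and the deletions in the reverse order.
\end{corollary}
\begin{proof}
Reading condition (2) of Theorem~\ref{thm:process} through
Corollary~\ref{cor:forests} gives the last statement, and shows that (a)
implies (b). Given (b), take an $\alpha$-ordered list of $G$ and move
the edges of the allowable tree to the front, keeping their relative
order. The list stays $\alpha$-ordered, so Theorem~\ref{thm:process}
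gives (a).

Given (a), we may perform the contractions first, since the interleaving
is irrelevant. By Theorem~\ref{thm:main}, the permutation
$\theta=\gamma_1\cdots\gamma_k$ defines a spanning hypertree.
Condition~(2) splits into shortest factorizations of $\theta$ and of
$\theta^{-1}\alpha$, and (c) follows. Given (c), arrange the two forests
into shortest factorizations of $\theta$ and of $\theta^{-1}\alpha$. The
first satisfies (1) by the last statement of Theorem~\ref{thm:main}, and
their concatenation satisfies (2) by Lemma~\ref{lem:refine}.
\end{proof}

\begin{remark}
\label{rem:split}
By Lemma~\ref{lem:refine}, $\theta$ refines $\alpha$ exactly when it is
reached from $\alpha$ by repeated splittings~\eqref{eq:serret}: use a
shortest factorization of $\alpha\theta^{-1}$. The cycles of a
refinement thus inherit their cyclic orders from $\alpha$. Since
$\Delta(\theta^{-1}\alpha,\alpha)=\Delta(\theta,\alpha)$, this applies
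to both permutations in (c). Crossings in (c) may therefore be read on
the cycles of $\alpha$, as they are in~\cite{CH}.
\end{remark}

\begin{remark}
The statement of~\cite[Theorem~4.9]{CH} has a spanning unicellular
hypermap of genus $g$ where (c) has a spanning hypertree. The proof
given there uses a hypertree, and this is the correct reading. Indeed,
$\sigma=(1,2,3)(4)$ and $\alpha=(1,3,2,4)$ form a unicellular hypermap
of genus one, and $G=\{(1,3),(3,2),(2,4)\}$ is a noncrossing forest of
$\theta=\alpha$. However, its only spanning tree $\{(2,4)\}$ is not
allowable.
\end{remark}

\section{A recurrence for spanning unicellular hypermaps}
\label{sec:rec}

Suppose that $(1,2,\ldots,m)$, with $m\geq2$, is a hyperedge of the
hypermap $H=(\sigma,\alpha)$. For $1\leq k\leq m$ set
$$
\tau_k=(1,k),\qquad \alpha_k=\tau_k\,\alpha\,(1,k-1),\qquad
H_k=(\tau_k\sigma,\alpha_k).
$$
Here $(1,1)$ is the identity, and $k-1$ means $m$ when $k=1$. Every
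refinement $\theta$ of $\alpha$ has $\theta(1)\in\{1,\ldots,m\}$, so the
classes in the next theorem partition the spanning unicellular hypermaps
of $H$. Sorting refinements by $\theta(1)$ is also the approach taken
in~\cite[Theorem~2.8]{CH-Whitney}.

\begin{theorem}
\label{thm:rec}
The map $\theta\mapsto\tau_k\theta$ is a bijection from the spanning
unicellular hypermaps $(\sigma,\theta)$ of $H$ with $\theta(1)=k$ onto
the spanning unicellular hypermaps of $H_k$. Both sets are empty if
$H_k$ is not transitive. The bijection lowers the genus by one if
$k\neq1$ and $\tau_k$ disconnects $\sigma$, and preserves it otherwise.
\end{theorem}
\begin{proof}
The permutation $\theta'=\tau_k\theta$ fixes $1$ exactly when
$\theta(1)=k$, and all refinements of $\alpha_k$ fix $1$ because
$\alpha_k$ does. For $\theta(1)=k$ we claim that
$$
\Delta(\theta,\alpha)=\Delta(\theta',\tau_k\alpha)
=\Delta(\theta',\alpha_k).
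$$
The first equality is trivial for $k=1$. Otherwise $\tau_k$ disconnects
both $\theta$ and $\alpha$, while
$(\theta')^{-1}\tau_k\alpha=\theta^{-1}\alpha$. The second is trivial
for $k=2$. Otherwise $(1,k-1)$ disconnects both $\tau_k\alpha$ and
$(\theta')^{-1}\tau_k\alpha$, since both send $k-1$ to $1$. By
Lemma~\ref{lem:refine}, $\theta$ refines $\alpha$ if and only if
$\theta'$ refines $\alpha_k$.

The faces are unchanged, as
$(\theta')^{-1}\tau_k\sigma=\theta^{-1}\sigma$. When $\theta'$ refines
$\alpha_k$, this permutation preserves the orbits of $H_k$, so it can be
circular only if $H_k$ is transitive. The statement on the genus follows
from~\eqref{eq:unicellular} and Serret's lemma.
\end{proof}

\section{Meanders, semimeanders and reciprocals of maps}
\label{sec:meanders}

A {\em meander} of order $m$ is a simple closed curve crossing a
horizontal line at $2m$ points, up to isotopy. It is determined by the
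two noncrossing matchings formed by its upper and its lower arcs.
{\em Semimeanders} of order $n$ are defined in the same way, with $n$
crossings of a half-line. They are known to be equinumerous with the
{\em foldings of $n-1$ stamps}~\cite{DGG}. In the form used
in~\cite{CH}, a folding is an ordering of $1,\ldots,n$ on a line,
beginning with $1$, in which no two of the pairs $\{2i-1,2i\}$ cross and
no two of the pairs $\{2i,2i+1\}$ cross.

The {\em reciprocal} of a hypermap is obtained by exchanging its two
permutations. The hypermaps in the next theorem are the reciprocals of
the dipole with $m$ parallel edges and of the monopole with $n/2$ nested
edges, as defined in~\cite{CH}.

\begin{theorem}
\label{thm:meanders}
\leavevmode
\begin{enumerate}
\item The meanders of order $m$ are in bijection with the spanning
  hypertrees of $(\sigma,\alpha)$, where
  $$
  \sigma=(2,3)(4,5)\cdots(2m,1),\qquad
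  \alpha=(1,3,\ldots,2m-1)(2m,\ldots,4,2).
  $$
\item The semimeanders of order $n$ are equinumerous with the spanning
  hypertrees of the hypermap $(\sigma,\alpha)$ on $\{1,\ldots,n\}$,
  where
  $$
  \sigma=(1,2)(3,4)\cdots,\qquad \alpha=(2,4,6,\ldots,5,3,1).
  $$
\end{enumerate}
\end{theorem}
\begin{proof}
The face permutation is $\varphi=(1,2)(3,4)\cdots(2m-1,2m)$ in case (1)
and $\varphi=(1)(2,3)(4,5)\cdots$ in case (2). In both cases $\sigma$
and $\varphi$ are involutions, and the genus is zero
by~\eqref{eq:genus}. By~\eqref{eq:circular} and Lemma~\ref{lem:chords},
an involution $\pi$ and a circular permutation $\eta$ satisfy
$g(\pi,\eta)=0$ exactly when the two-cycles of $\pi$ are noncrossing
chords of $\eta$. Write $\eta$ as a list beginning with $1$.
Theorem~\ref{thm:main} then identifies the spanning hypertrees with the
lists in which neither the two-cycles of $\sigma$ nor those of $\varphi$
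cross.

In case (2) these lists are the foldings. In case (1), write the list
along a line, and draw the two-cycles of $\varphi$ as arcs above it and
those of $\sigma$ as arcs below it. The result is a meander. Every
meander arises from exactly one list, which is recovered by numbering
the crossings along the curve, starting upward from the leftmost one.
\end{proof}

\begin{remark}
The tree representation in~\cite[Section~7]{CH} does not depend on the
main theorem, but it also fits into this setting. Let $(\sigma,\alpha)$
be a map. The pairs $(\alpha,\theta)$ and $(\theta,\alpha)$ have the
same genus and the same number of faces. So the first is a hypertree
exactly when the second is a plane tree. By Remark~\ref{rem:split}, the
spanning hypertrees of $(\alpha,\sigma)$ are thus the reciprocals of the
plane trees obtained from $(\sigma,\alpha)$ by repeatedly splitting a
vertex as in~\eqref{eq:serret}, with $\alpha$ kept fixed.
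\end{remark}

\end{document}
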